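\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Thin}{\mathsf{Thin}}
\newcommand{\Coin}{\mathsf{Coin}}

\title{Perfect Sampling for Hard Spheres by Recursive Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
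Anand, G\"obel, Pappik and Perkins showed that strong spatial mixing yields a perfect sampler for the hard-sphere model whose expected running time is linear in the volume. We give a short, self-contained proof of their theorem. Our algorithm thins a Poisson process recursively, and it needs no Bayes filter, Bernoulli factory or discretization. The same proof covers every finite-range repulsive potential. In that setting it removes the polylogarithmic factor from the known running time, as well as the need to know the rate of mixing.
\end{abstract}

\section{Introduction}

A Gibbs point process is a Poisson process reweighted by an interaction energy between its points. The basic example is the hard-sphere model, in which the only interaction is that no two points may be too close. This model of a gas was the subject of the first Markov chain Monte Carlo simulation~\cite{Metropolis}, and much of what is believed about it still comes from sampling.

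A \emph{perfect sampler} is an algorithm that runs for a random time and returns a configuration with exactly the target law~\cite{PW}. A typical configuration has a number of points proportional to the volume, so the best one can ask for is expected running time linear in the volume. Anand, G\"obel, Pappik and Perkins~\cite{AGPP} achieved this for hard spheres under a correlation decay condition called strong spatial mixing.

Their algorithm repairs a global configuration block by block and removes the bias of each repair with a Bayes filter. The analysis has several parts: a conditional Gibbs invariant, a multiplicative form of spatial mixing, discretizations of boundary conditions and of partition functions, a Bernoulli factory for ratios, and a drift argument. General potentials require a second filter and a separate running time analysis.

In this paper we prove their theorem with a different algorithm that needs none of these parts. Correctness follows from a telescoping product. Efficiency follows from one application of the definition of strong spatial mixing, the variance of an empirical mean, and the ratio test.

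\subsection{The hard-sphere model and strong spatial mixing}

Fix a dimension $d\ge1$, a range $r>0$ and an activity $\lambda>0$. An \emph{activity function} is a measurable $g\colon\R^d\to[0,\lambda]$ with bounded support. The hard-sphere measure $\mu_g$ is the law of a Poisson process of intensity $g$, conditioned on all distances between its points being at least $r$. The model on a region $\Lambda$ at activity $\lambda$ is the case $g=\lambda\one_\Lambda$.

We write $|\Delta|$ for the volume of a region $\Delta$ and $\dist$ for Euclidean distance. We write $|\mu-\mu'|_\Delta$ for the total variation distance between the laws of $X\cap\Delta$ under $X\sim\mu$ and under $X\sim\mu'$. The following condition is the one used in~\cite{MP,AGPP}, with the ambient region absorbed into the activity functions.

\begin{definition}\label{def:ssm}
Let $a,b>0$. The model has \emph{$(a,b)$-strong spatial mixing} up to $\lambda$ if, for all activity functions $g,g'\le\lambda$ and all bounded measurable $\Delta\subset\R^d$,
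\[
 |\mu_g-\mu_{g'}|_\Delta\le a\,|\Delta|\,e^{-b\dist(\Delta,\,\supp(g-g'))}.
\]
\end{definition}

Throughout, a \emph{box} is a product of $d$ bounded intervals, each of length at least $r$ (see Remark~\ref{rem:thin} for thinner boxes). We reprove the main result of~\cite{AGPP} in the following form.

\begin{theorem}\label{thm:hs}
There is an algorithm which, given any $r$, $\lambda$ and box $\Lambda\subset\R^d$, halts with probability one and returns an exact sample from the hard-sphere model on $\Lambda$ at activity $\lambda$. If the model has $(a,b)$-strong spatial mixing up to $\lambda$, then the expected running time is $O(|\Lambda|)$, with a constant depending only on $a,b,\lambda,r$ and $d$.
\end{theorem}

The algorithm is not given $a$ or $b$, and it has no parameter that must be tuned to them.

\subsection{Finite-range repulsive potentials}

A \emph{repulsive potential of range $r$} is a symmetric measurable function $\phi\colon\R^d\times\R^d\to[0,\infty]$ with $\phi(x,y)=0$ whenever $\dist(x,y)\ge r$. For an activity function $g$ and a finite set $\xi\subset\R^d$, define
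\[
 w_g(\xi)=\prod_{y\in\xi}g(y)\prod_{\{y,z\}\subseteq\xi}e^{-\phi(y,z)},
 \qquad
 Z(g)=\sum_{m\ge0}\frac1{m!}\int_{(\R^d)^m}w_g(\{y_1,\dots,y_m\})\dd y_1\cdots\dd y_m ,
\]
where the second product is over pairs of distinct points. Then $1\le Z(g)\le e^{\int g}$. We say that a random finite set has \emph{density} $f$ if it lies in an event $A$ with probability
\[
 \sum_{m\ge0}\frac1{m!}\int_{(\R^d)^m}(f\one_A)(\{y_1,\dots,y_m\})\dd y_1\cdots\dd y_m .
\]
The Gibbs point process $\mu_g$ is the law with density $w_g/Z(g)$, and Definition~\ref{def:ssm} applies to it unchanged. Hard spheres are the case where $\phi(x,y)=\infty$ for $\dist(x,y)<r$, so Theorem~\ref{thm:hs} is contained in the next result.

\begin{theorem}\label{thm:main}
There is an algorithm which, given a repulsive potential $\phi$ of range $r$, a box $\Lambda$, and an activity function $g\le\lambda$ vanishing outside $\Lambda$, halts with probability one and returns an exact sample from $\mu_g$. If $\phi$ has $(a,b)$-strong spatial mixing up to $\lambda$, then the expected running time is $O(|\Lambda|)$, with a constant depending only on $a,b,\lambda,r$ and $d$.
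\end{theorem}

For general potentials, the algorithm of~\cite{AGPP} takes expected time $O(|\Lambda|\log^{O(1)}|\Lambda|)$ and needs $a$ and $b$ in order to be correct. Removing the latter requirement was posed there as an open problem.

Let $C_\phi=\sup_x\int(1-e^{-\phi(x,y)})\dd y$. For hard spheres this is the volume of a ball of radius $r$. Michelen and Perkins~\cite{MP} proved that a finite-range repulsive potential has strong spatial mixing up to every $\lambda<e/C_\phi$, which gives an explicit range of efficiency.

\begin{corollary}
If $\lambda<e/C_\phi$, then the algorithm of Theorem~\ref{thm:main} has expected running time $O(|\Lambda|)$.
\end{corollary}

\begin{remark}
G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS} recently established strong spatial mixing below a spectral threshold $\lambda_{\mathrm{spec}}$, which for hard spheres exceeds $e/C_\phi$ in every dimension $d\ge2$. Theorem~\ref{thm:main} therefore applies to all $\lambda<\lambda_{\mathrm{spec}}$ as well.
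\end{remark}

\subsection{Related work and future directions}

\subsubsection*{Related work}

Earlier perfect samplers for hard spheres use dominated coupling from the past~\cite{KM,Huber} or partial rejection sampling~\cite{GJ}, and their efficiency is proved for smaller ranges of activities. To our knowledge, the argument of~\cite{AGPP} has so far been the only one that assumes nothing beyond strong spatial mixing. It adapts a sampler of Feng, Guo and Yin~\cite{FGY} for discrete spin systems.

Our starting point is instead the lazy recursive sampler of Anand and Jerrum~\cite{AJ}, also for discrete systems. It samples the boundary of a ball around a vertex only when that boundary could change the spin at the vertex. To detect this, it computes the exact marginal under every boundary condition. The radius of the ball is fixed, and the recursion need not terminate if the radius is too small.

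Several other ingredients have precedents. Hofer-Temmel and Houdebert~\cite{HH} and Last and Otto~\cite{LO} represent a Gibbs process as a sequential thinning of a Poisson process. Our Lemma~\ref{lem:thin} is a variant in which points are ordered by random times. It can also be viewed as the negative-fields localization of Chen and Eldan~\cite{CE}, which Kuchukova, Vempala and Zhang~\cite{KVZ} brought to the continuum. Using a Poisson sample to confine an unknown configuration to finitely many possibilities is familiar from~\cite{KM}. Flipping a coin of unknown bias by comparing a uniform variable with an unbiased estimate is a standard device; see~\cite{LKPR}. In recent work on discrete systems, Liu, Wang, Yin and Zhou~\cite{LWYZ} run independent trials for each possible answer to a recursive query and skip the query when matched trials agree. Our use of empirical means is close to this in spirit.

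What we add is the combination of these ideas in the continuum, together with a radius that grows with the depth of the recursion. The growing radius makes the algorithm terminate at every activity and frees it from any knowledge of $a$ and $b$.

\subsubsection*{Future directions}

As in~\cite{AGPP}, the constant in the running time is very large, and it would be good to have a practical algorithm with the same guarantee. Our proof tolerates polynomial decay of correlations (Remark~\ref{rem:poly}), but we have not looked for the best exponent. Potentials with unbounded range or an attractive part are not covered.

\subsection{Outline of the paper}

Section~\ref{sec:idea} explains the idea, Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:alg} states the algorithm. We prove correctness in Section~\ref{sec:correct}. Section~\ref{sec:ssm} bounds the probability that the algorithm recurses, and Section~\ref{sec:time} bounds the running time and completes the proof of Theorem~\ref{thm:main}.

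\section{The idea behind the algorithm}\label{sec:idea}

Consider hard spheres. Let $X\sim\mu_g$, and let $p(g,x)$ be the probability that $X$ leaves room for a new sphere centered at $x$. The algorithm rests on three observations.

\paragraph{Samples from coins.}
We can sample $X\cap R$, for any region $R$, by going through the points of a Poisson process on $R$ and deciding which to keep. Up to an explicit factor, a point $y$ is kept with probability $p(h,y)$, where the activity function $h$ records the earlier decisions. So it suffices to flip coins with such biases in constant expected time.

\paragraph{Coins from samples.}
Surround $x$ by a cube $B$, and $B$ by a shell $R$ of thickness $r$. Let $q(\xi)$ be the probability that there is room at $x$ in the model on $B$ with boundary condition $\xi\subset R$. Then $p(g,x)=\E\,q(X\cap R)$. We could therefore sample $\xi=X\cap R$, draw a uniform $U$, and report whether $U<q(\xi)$. Under strong spatial mixing $q$ is nearly constant, so for most $U$ the answer does not depend on $\xi$ and we can skip sampling it.

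In the continuum there seem to be two obstacles: there are uncountably many $\xi$, and we cannot compute $q$. However, $\xi$ will be a subset of the Poisson points on $R$, and we can draw those in advance. This leaves finitely many possibilities. Moreover, we may replace $q(\xi)$ by an empirical mean. The mean is unbiased, so the coin stays exact, and the sampling error affects only how often we recurse.

\paragraph{Growing cubes.}
At depth $k$ of the recursion we use a cube of volume of order $k$. The cube eventually covers $\Lambda$, so the recursion always ends. A call at depth $k$ does $e^{O(k)}$ work of its own. Under strong spatial mixing its expected number of children tends to zero with $k$, so the expected number of calls at depth $k$ decays faster than any exponential.

\section{Preliminaries}\label{sec:prelim}

By rescaling we assume $r=1$. We write $\|\cdot\|$ for the maximum norm, so that $\phi(x,y)=0$ whenever $\|x-y\|\ge1$. We fix the box $\Lambda$, and from now on all activity functions vanish outside it. Constants in $O(\cdot)$ depend only on $d$ and $\lambda$ unless we say otherwise.

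We use the usual real-number model of computation. Arithmetic, comparisons, rounding, logarithms, array access, drawing a uniform number from $[0,1]$, and evaluating $e^{-\phi}$ or the input activity function each take unit time.

\subsection{Gibbs point processes}

For a finite set $\xi$, put $\phi(x,\xi)=\sum_{y\in\xi}\phi(x,y)$ and $g_\xi(x)=g(x)e^{-\phi(x,\xi)}$. Since $\phi\ge0$, the function $g_\xi$ is again an activity function. For disjoint $\xi$ and $\zeta$ we have $w_g(\xi\cup\zeta)=w_g(\xi)\,w_{g_\xi}(\zeta)$. Applying this to the parts of $X\sim\mu_g$ inside and outside a measurable set $R$ gives two standard facts:
\begin{align}
 &X\cap R\text{ has density }\ w_g(\xi)\,Z(g_\xi\one_{R^c})/Z(g)\ \text{ on finite sets }\xi\subset R;\label{eq:marginal}\\
 &\text{given }X\cap R=\xi,\text{ the set }X\setminus R\text{ has law }\mu_{g_\xi\one_{R^c}}.\label{eq:conditional}
\end{align}
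The biases of our coins are the numbers
\begin{equation}\label{eq:p}
 p(g,x)=\frac{Z(g_{\{x\}})}{Z(g)}=\E_{X\sim\mu_g}\,e^{-\phi(x,X)}\in[0,1].
\end{equation}

\subsection{Poisson processes and rejection sampling}

A \emph{candidate set} on $R$ is a Poisson process $\Pi$ of intensity $\lambda$ on $(R\cap\Lambda)\times[0,1]$. A candidate $(y,t)$ has a location $y$ and a time $t$, and we often identify it with its location. If $R$ lies in a box of volume $V$, we can list $\Pi$ in order of time using $O(1+V)$ expected operations: generate exponential gaps and uniform locations in the box, and discard the locations outside $R\cap\Lambda$.

We use two textbook properties of Poisson processes (see, for example,~\cite{LP}). If each candidate $(y,t)$ is retained independently with probability $\pi(y,t)$, then the retained candidates form a Poisson process of intensity $\lambda\pi$. Also, after a stopping time the remaining candidates form a Poisson process that is independent of the past.

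For a cube $B$, \emph{rejection sampling} from $\mu_{g\one_B}$ works as follows. Draw a Poisson process $Y$ of intensity $\lambda$ on $B$, accept it with probability $w_g(Y)/\lambda^{|Y|}$, and repeat until a draw is accepted. The output has density proportional to $w_{g\one_B}$, as required. The empty set is always accepted, so the expected number of rounds is at most $e^{\lambda|B|}$.

\section{The algorithm}\label{sec:alg}

The algorithm consists of two procedures that call each other. Each has a level $k\ge1$, and each call uses fresh randomness. Activity functions are passed as subroutines that evaluate them at a point.

\begin{algorithm}[$\Thin_k(g,R,\Pi)$, for a region $R$ and a candidate set $\Pi$ on $R$]\leavevmode
\begin{enumerate}
\item Set $\eta=\emptyset$.
\item For each $(y,t)\in\Pi$, in order of increasing $t$: let
\[
 g^t_\eta=(1-t\one_R)\,g_\eta ,
\]
and call $\Coin_k(g^t_\eta,y)$. If the result is $1$, add $y$ to $\eta$ with probability $g_\eta(y)/\lambda$.
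\item Return $\eta$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[$\Coin_k(g,x)$, for a point $x\in\Lambda$]\leavevmode
\begin{enumerate}
\item Let $\ell=\lceil k^{1/d}\rceil$, and define the cube and shell
\[
 B=\{y:\|y-x\|\le\ell\},\qquad R=\{y:\ell<\|y-x\|\le\ell+1\}.
\]
Draw a candidate set $\Pi$ on $R$, and let $n=|\Pi|$.
\item For each of the $2^n$ subsets $\xi\subseteq\Pi$, draw $4^{n+k}$ independent samples $Y\sim\mu_{g_\xi\one_B}$ by rejection sampling, and let $\hat q(\xi)$ be the average of $e^{-\phi(x,Y)}$ over these samples.
\item Draw $U$ uniformly from $[0,1]$.
\item If $U<\min_\xi\hat q(\xi)$, return $1$. If $U\ge\max_\xi\hat q(\xi)$, return $0$.
\item Otherwise let $\eta=\Thin_{k+1}(g,R,\Pi)$. Return $1$ if $U<\hat q(\eta)$, and $0$ if not.
\end{enumerate}
\end{algorithm}

\noindent\textbf{The sampler.} To sample from $\mu_g$, draw a candidate set $\Pi$ on $\Lambda$ and return $\Thin_1(g,\Lambda,\Pi)$.

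\medskip
In the notation of $\Coin_k(g,x)$, define for every finite $\xi\subset R$
\[
 q(\xi)=p(g_\xi\one_B,x).
\]
By~\eqref{eq:p}, given $\Pi$, the number $\hat q(\xi)$ is an average of $4^{n+k}$ independent $[0,1]$-valued variables with mean $q(\xi)$.

Let $K=\lceil\diam(\Lambda)^d\rceil$. At level $K$ the cube $B$ contains $\Lambda$, so $\Pi$ is empty and the call returns in step~4. No level above $K$ is ever used. Each call makes finitely many further calls, so both procedures halt with probability one.

\section{Proof of correctness}\label{sec:correct}

The goal of this section is the following theorem, which makes no mixing assumption. Say that \emph{level $k$ is exact} if $\Coin_k(g,x)$ returns $1$ with probability $p(g,x)$ for every activity function $g$ and every $x\in\Lambda$.

\begin{theorem}\label{thm:correct}
Each of the levels $1,\dots,K$ is exact, and the output of the sampler has law $\mu_g$.
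\end{theorem}

We derive it from one lemma for each procedure.

\begin{lemma}\label{lem:thin}
Suppose that level $k$ is exact, and let $\Pi$ be a candidate set on $R$. Then $\Thin_k(g,R,\Pi)$ has the law of $X\cap R$, where $X\sim\mu_g$.
\end{lemma}

\begin{lemma}\label{lem:markov}
In the notation of $\Coin_k(g,x)$, we have $p(g,x)=\E\,q(X\cap R)$, where $X\sim\mu_g$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
We use downward induction on $k$. At level $K$ we have $\Pi=\emptyset$ and $g\one_B=g$, so the coin returns $1$ with probability $\E\,\hat q(\emptyset)=q(\emptyset)=p(g,x)$.

Suppose that level $k+1$ is exact. The set $\eta$ in step~5 is always a subset of $\Pi$. Hence, whenever step~4 returns a value, step~5 would have returned the same value. We may therefore delete step~4 without changing the law of the output.

In the modified procedure $\Thin_{k+1}$ is always called, so by Lemma~\ref{lem:thin} the set $\eta$ has the law of $X\cap R$. Given $\Pi$, the set $\eta$, the table $\hat q$ and the variable $U$ are independent. Thus the output is $1$ with probability
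\[
 \E\,\hat q(\eta)=\E\,q(\eta)=\E\,q(X\cap R)=p(g,x),
\]
where the last equality is Lemma~\ref{lem:markov}. So level $k$ is exact. The claim about the sampler is Lemma~\ref{lem:thin} with $k=1$ and $R=\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
While the set of kept points equals $\eta$, a candidate $(y,t)$ is kept with probability $p(g^t_\eta,y)\,g_\eta(y)/\lambda$. The next kept candidate is therefore the earliest remaining point of a Poisson process on $R\times[0,1]$ with intensity
\[
 \rho_\eta(y,t)=g_\eta(y)\,\frac{Z(g^t_{\eta\cup\{y\}})}{Z(g^t_\eta)} .
\]
The series defining $Z(g^t_\eta)$ can be differentiated term by term. In the $m$-th term, each of the $m$ variables contributes equally to the derivative, and so
\[
 \frac{\mathrm d}{\mathrm dt}Z(g^t_\eta)=-\int_R g_\eta(y)\,Z(g^t_{\eta\cup\{y\}})\dd y,
 \qquad\text{that is,}\qquad
 \int_R\rho_\eta(y,t)\dd y=-\frac{\mathrm d}{\mathrm dt}\log Z(g^t_\eta).
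\]
Consequently, if the kept set is $\eta$ at time $s$, then nothing more is kept up to time $t>s$ with probability $Z(g^t_\eta)/Z(g^s_\eta)$.

Let $y_1,\dots,y_m\in R$ and $0=t_0<t_1<\dots<t_m<t_{m+1}=1$, and put $\eta_i=\{y_1,\dots,y_i\}$. The probability density of keeping exactly the candidates $(y_1,t_1),\dots,(y_m,t_m)$ is
\[
 \prod_{i=1}^m g_{\eta_{i-1}}(y_i)\,\frac{Z(g^{t_i}_{\eta_i})}{Z(g^{t_i}_{\eta_{i-1}})}
 \;\cdot\;\prod_{i=0}^m\frac{Z(g^{t_{i+1}}_{\eta_i})}{Z(g^{t_i}_{\eta_i})}
 \;=\;w_g(\eta_m)\,\frac{Z(g_{\eta_m}\one_{R^c})}{Z(g)} .
\]
Indeed, $\prod_i g_{\eta_{i-1}}(y_i)=w_g(\eta_m)$, and all partition functions cancel except for $Z(g^1_{\eta_m})=Z(g_{\eta_m}\one_{R^c})$ and $Z(g^0_\emptyset)=Z(g)$. The right-hand side does not depend on the times, and integrating over them gives a factor $1/m!$. So the output has the density in~\eqref{eq:marginal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
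Condition on $X\cap R=\xi$ and apply~\eqref{eq:conditional}. Points of $B$ do not interact with points outside $B\cup R$, so the conditional density factorizes and $X\cap B$ has law $\mu_{g_\xi\one_B}$. Since $\ell\ge1$, we have $\phi(x,X)=\phi(x,X\cap B)$. The conditional expectation of $e^{-\phi(x,X)}$ is thus $q(\xi)$, and~\eqref{eq:p} gives the claim.
\end{proof}

\section{Strong spatial mixing and the probability of recursion}\label{sec:ssm}

Let $\delta_k\in[0,1]$ be the supremum of $|q(\xi)-q(\xi')|$ over all inputs $(g,x)$ to $\Coin_k$ and all finite $\xi,\xi'\subset R$. The next lemma is the only place where we use Definition~\ref{def:ssm}.

\begin{lemma}\label{lem:recursion}
Given $\Pi$, the call $\Coin_k(g,x)$ reaches step~5 with probability at most $\delta_k+2^{-k}$. If $\phi$ has $(a,b)$-strong spatial mixing up to $\lambda$, then
\[
 \delta_k\le a\,2^d\,e^{-b(k^{1/d}-2)}.
\]
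\end{lemma}

\begin{proof}
Condition on $\Pi$. Each $\hat q(\xi)$ has variance at most $4^{-n-k}$. So the probability of reaching step~5 is
\[
 \E\Big[\max_\xi\hat q(\xi)-\min_\xi\hat q(\xi)\Big]
 \le\delta_k+\sum_{\xi\subseteq\Pi}\E\,|\hat q(\xi)-q(\xi)|
 \le\delta_k+2^n\cdot2^{-n-k}.
\]

For the second claim, let $\Delta=\{y:\|y-x\|\le1\}$, which has volume $2^d$. The numbers $q(\xi)$ and $q(\xi')$ are the expectations of $e^{-\phi(x,Y)}$ under $\mu_{g_\xi\one_B}$ and $\mu_{g_{\xi'}\one_B}$. This is a $[0,1]$-valued function of $Y\cap\Delta$, so $|q(\xi)-q(\xi')|$ is at most the total variation distance on $\Delta$ between the two measures. The two activity functions agree at every $y$ with $\|y-x\|\le\ell-1$, so their difference is supported at distance at least $\ell-2\ge k^{1/d}-2$ from $\Delta$. Now apply Definition~\ref{def:ssm}.
\end{proof}

\section{Running time}\label{sec:time}

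Define the \emph{cost} of $\Coin_k(g,x)$, including its recursive calls, by charging
\[
 \omega(z-x),\qquad\text{where }\ \omega(u)=(1+\|u\|)^{d+1},
\]
for each evaluation of $g$ at a point $z$, and $1$ for every other operation. Note that $\omega\ge1$, that $\omega(u+v)\le\omega(u)\,\omega(v)$, and that $1/\omega$ is integrable. The weight $\omega$ is there only for potentials without a hard core, where kept points may cluster and make some evaluations slow.

Let $T_k$ be the supremum over $(g,x)$ of the expected cost of $\Coin_k(g,x)$.

\begin{lemma}\label{lem:cost}
There is a constant $C=C(d,\lambda)$ such that $T_K\le e^{CK}$ and, for $1\le k<K$,
\[
 T_k\le e^{Ck}+Ck^4(\delta_k+2^{-k})\,T_{k+1}.
\]
\end{lemma}

We first deduce the main theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Termination was shown in Section~\ref{sec:alg}, and exactness is Theorem~\ref{thm:correct}. Now assume $(a,b)$-strong spatial mixing. By Lemmas~\ref{lem:recursion} and~\ref{lem:cost},
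\[
 T_1\le\sum_{k\ge1}e^{Ck}\prod_{j<k}m_j,
 \qquad\text{where }\ m_j=Cj^4\big(a\,2^de^{-b(j^{1/d}-2)}+2^{-j}\big).
\]
Since $m_j\to0$, the series converges by the ratio test. Its sum depends only on $a,b,\lambda$ and $d$.

It remains to account for the outermost call $\Thin_1(g,\Lambda,\Pi)$. In this call we store the kept points in an array of lists, one for each of the $O(|\Lambda|)$ unit grid cells that meet $\Lambda$. To evaluate $g_\eta$ or $g^t_\eta$ at $z$, we scan the $3^d$ cells around $z$. For hard spheres each cell holds $O(1)$ kept points, so an evaluation takes $O(1)$ time. Each candidate is then processed in expected time $O(1+T_1)$, and there are $\lambda|\Lambda|$ candidates on average. This proves Theorem~\ref{thm:hs}.

For a general potential and a candidate $x\in\Pi$, put $W_x=\sum_{u\in\Pi}1/\omega(u-x)\ge1$. Every point $u$ scanned in an evaluation at $z$ has $\|u-z\|\le2$, and hence $\omega(u-x)\le3^{d+1}\omega(z-x)$. So at most $3^{d+1}\omega(z-x)W_x$ points are scanned, and the evaluation takes time $O(W_x)\,\omega(z-x)$. Given $\Pi$, the candidate $x$ is therefore processed in expected time $O(W_x)(1+T_1)$. Finally, the first two moments of the Poisson process give
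\[
 \E\sum_{x\in\Pi}W_x=\lambda|\Lambda|+\lambda^2\int_\Lambda\int_\Lambda\frac{\mathrm du\dd x}{\omega(u-x)}=O(|\Lambda|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
The cube $B\cup R$ has volume $(2\ell+2)^d\le6^dk$. So $n$ is a Poisson variable with mean $O(k)$, and drawing $\Pi$ has expected cost $O(k)$. Also, $\omega(z-x)\le(\ell+2)^{d+1}=O(k^2)$ for all $z\in B\cup R$.

\emph{Work outside recursive calls.} Condition on $\Pi$. A round of rejection sampling with proposal $Y$ uses $|Y|$ evaluations of $g$ in $B$ and $O(1+|Y|(n+|Y|))$ other operations. Its expected cost is thus $(1+n)k^{O(1)}$. By Wald's identity, one sample has expected cost at most $e^{\lambda|B|}(1+n)k^{O(1)}\le2^ne^{O(k)}$. Step~2 draws $2^n4^{n+k}$ samples, so its expected cost is at most $16^ne^{O(k)}$. The same bound covers steps~3 to~5, apart from the calls to $\Coin_{k+1}$. Since $\E\,16^n=e^{15\,\E n}=e^{O(k)}$, the expected cost of all this work is at most $e^{Ck}$ for a suitable $C$. At level $K$ there is no other work.

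\emph{Recursive calls.} If step~5 is reached, it makes $n$ calls of the form $\Coin_{k+1}(h,y)$ with $h=g^t_\eta$, $|\eta|\le n$ and $y\in R$. Evaluating $h$ at $z$ takes one evaluation of $g$ at $z$ and $O(1+n)$ further operations. It therefore costs the parent at most
\[
 \omega(y-x)\,\omega(z-y)+O(1+n)=O\big(k^2(1+n)\big)\,\omega(z-y),
\]
whereas it is charged $\omega(z-y)$ in the definition of $T_{k+1}$. So, given everything that precedes it, each such call has expected cost $O(k^2(1+n))\,T_{k+1}$. By Lemma~\ref{lem:recursion}, the total expected cost of the recursive calls is at most
\[
 (\delta_k+2^{-k})\cdot O(k^2)\,\E[n(1+n)]\cdot T_{k+1}=O(k^4)\,(\delta_k+2^{-k})\,T_{k+1}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:poly}
The ratio test needs only $k^4\delta_k\to0$. So Theorem~\ref{thm:main} holds, with the same algorithm, if the rate $ae^{-bs}$ in Definition~\ref{def:ssm} is replaced by any non-increasing function $f(s)=o(s^{-4d})$. The constant then depends on $f$.
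\end{remark}

\begin{remark}\label{rem:thin}
The lower bound on the side lengths of $\Lambda$ serves only to bound the time needed to set up the array of cells. If the array is initialized lazily, the same proof gives expected time $O(1+|\Lambda|)$ for arbitrary side lengths.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AGPP} K.~Anand, A.~G\"obel, M.~Pappik and W.~Perkins. Perfect sampling for hard spheres from strong spatial mixing. In \emph{APPROX/RANDOM 2023}, LIPIcs 275, 38:1--38:18. Full version: arXiv:2305.02450.

\bibitem{AJ} K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.} 51 (2022), 1280--1295.

\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. arXiv:2203.04163, 2022.

\bibitem{FGY} W.~Feng, H.~Guo and Y.~Yin. Perfect sampling from spatial mixing. \emph{Random Structures Algorithms} 61 (2022), 678--709.

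\bibitem{GJMPPS} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller. Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009, 2026.

\bibitem{GJ} H.~Guo and M.~Jerrum. Perfect simulation of the hard disks model by partial rejection sampling. \emph{Ann. Inst. Henri Poincar\'e D} 8 (2021), 159--177.

\bibitem{HH} C.~Hofer-Temmel and P.~Houdebert. Disagreement percolation for Gibbs ball models. \emph{Stochastic Process. Appl.} 129 (2019), 3922--3940.

\bibitem{Huber} M.~Huber. Spatial birth--death swap chains. \emph{Bernoulli} 18 (2012), 1031--1041.

\bibitem{KM} W.~S. Kendall and J.~M{\o}ller. Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes. \emph{Adv. in Appl. Probab.} 32 (2000), 844--865.

\bibitem{KVZ} A.~Kuchukova, S.~S. Vempala and D.~J. Zhang. Sampling sphere packings with continuum Glauber dynamics. arXiv:2601.18748, 2026.

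\bibitem{LO} G.~Last and M.~Otto. Disagreement coupling of Gibbs processes with an application to Poisson approximation. \emph{Ann. Appl. Probab.} 33 (2023). arXiv:2104.00737.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LKPR} K.~{\L}atuszy\'nski, I.~Kosmidis, O.~Papaspiliopoulos and G.~O. Roberts. Simulating events of unknown probabilities via reverse time martingales. \emph{Random Structures Algorithms} 38 (2011), 441--452.

\bibitem{LWYZ} H.~Liu, C.~Wang, Y.~Yin and C.~Zhou. Exact local sampling from coupling independence. arXiv:2612.31093, 2026.

\bibitem{Metropolis} N.~Metropolis, A.~W. Rosenbluth, M.~N. Rosenbluth, A.~H. Teller and E.~Teller. Equation of state calculations by fast computing machines. \emph{J. Chem. Phys.} 21 (1953), 1087--1092.

\bibitem{MP} M.~Michelen and W.~Perkins. Strong spatial mixing for repulsive point processes. \emph{J. Stat. Phys.} 189 (2022). arXiv:2202.08753.

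\bibitem{PW} J.~G. Propp and D.~B. Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} 9 (1996), 223--252.

\end{thebibliography}

\end{document}
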